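\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\Delta}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\sm}{\setminus}
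\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Irreducible Deformations for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the projective Stanley-Reisner scheme of a matroid need not be a flat limit of irreducible schemes. We give an example of corank four on $22$ elements, valid in every characteristic, and examples all of whose deformations have arbitrarily many components. The obstruction is combinatorial and comes from V\'amos minors. Furthermore, we prove that a matroid without cocircuits of size two is representable over an infinite field if and only if its Stanley-Reisner ring is a hyperplane section of a graded domain over that field.
\end{abstract}
\maketitle

\section{Introduction}
The Stanley-Reisner scheme of a simplicial complex is a union of coordinate subspaces of projective space. When this union is a flat limit of irreducible varieties, the $h$-vector of the complex becomes an invariant of such a variety, and the tools of projective geometry apply to it. Bitsch and Constantinescu proposed to study matroids through flat families with this special fibre, and as a first step they computed the module $T^1$ of first order deformations \cite{BC22}. If the matroid is representable, then a family with integral general fibre can be obtained from a representation. The basic question for this approach is whether such a family exists for \emph{every} matroid.

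Our main contribution is a negative answer. We construct a matroid of corank four on $22$ elements such that every deformation of its projective Stanley-Reisner scheme is reducible, in equal or in mixed characteristic. Thus no component of the Hilbert scheme through this point contains a variety. We also show that the deformations detect representability exactly. For a matroid without cocircuits of size two, the Stanley-Reisner ring is a hyperplane section of a graded domain over an infinite field $\K$ if and only if the matroid is representable over $\K$.

Earlier work on these deformations is mostly infinitesimal, and builds on the description of $T^1$ and $T^2$ by Altmann and Christophersen \cite{AC04}. Constantinescu, Klein, Nguyen, Singh and Venturello proved that $T^2$ vanishes in corank at most two \cite{CKNSV24}. Wang computed $T^2$ for all matroids, proved the converse for connected matroids, and found obstructions of arbitrarily high order \cite{Wan26}. These results show that particular infinitesimal deformations do not lift. They do not restrict the general fibres of the deformations that do exist. The classical restrictions on degenerations of varieties, purity and connectedness in codimension one \cite{KS95}, hold for all matroids. Our obstruction is modelled on the dimension count behind Ingleton's inequality \cite{Ing71}. We carry out this count on the equations of a hypothetical deformation, one range of degrees at a time.

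In Section 2 we fix notation and say what we mean by a deformation. In Section 3 we prove, for arbitrary pure simplicial complexes, an inequality which holds along every component of every deformation (Theorem~\ref{thm:bound}). In Section 4 we show that suitable V\'amos minors violate it (Theorem~\ref{thm:vamos}). This gives the example on $22$ elements (Corollary~\ref{cor:22}), further examples from every matroid with a V\'amos minor (Corollary~\ref{cor:thicken}), and examples with arbitrarily many components (Corollary~\ref{cor:many}). In Section 5 we recall the construction for representable matroids, which goes back to \cite{PS06,AB16}, and prove its converse (Theorem~\ref{thm:representable}).

\section{Preliminaries and notation}

\subsection{Combinatorics}
We identify a matroid $\M$ on $[n]=\{1,\dots,n\}$ with its simplicial complex of independent sets, and refer to \cite{Oxl11} for the facts recalled here. The rank of $\M$ is denoted by $r$ and its \textbf{corank} by $c=n-r$. For a basis $\sigma$ and $e\notin\sigma$, the unique circuit in $\sigma\cup\{e\}$ is denoted by $C(e,\sigma)$. For $j\in\sigma$, the \textbf{fundamental cocircuit} of $j$ consists of $j$ and all $e\notin\sigma$ with $j\in C(e,\sigma)$. For each such $e$ the set $(\sigma\sm\{j\})\cup\{e\}$ is a basis.

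The \textbf{dual matroid} $\M^*$ has rank $c$. Its bases are the complements of the bases of $\M$. Its \textbf{hyperplanes}, that is its flats of rank $c-1$, are the complements of the circuits of $\M$. In Section 4 all flats and closures $\cl$ are taken in $\M^*$.

The \textbf{V\'amos matroid} has as ground set the disjoint union of four pairs $V_1,V_2,V_3,V_4$. Its bases are all the subsets with four elements, except for the five sets
\[
V_i\cup V_j\qquad\text{with } i\neq j \text{ and } \{i,j\}\neq\{3,4\}.
\]
It is isomorphic to its dual, and it is not representable over any field. If it is a minor of $\M^*$, then there is an independent set $T$ of $\M^*$ with $\#T=c-4$ such that it is a restriction of $\M^*/T$.

One can \textbf{add an element $p$ freely} to a flat $A$ of a matroid. This does not change the rank, and for a set $F$ of old elements we have $p\in\cl F$ if and only if $A\subseteq\cl F$.

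\subsection{Algebra}
Let $\K$ be a field and $S=\K[x_1,\dots,x_n]$, with $\deg x_i=1$. For $F\subseteq[n]$ we write $x_F=\prod_{i\in F}x_i$. The \textbf{Stanley-Reisner ideal} $I_\D$ of a simplicial complex $\D$ is generated by the monomials $x_C$, where $C$ runs through the minimal nonfaces. We put $\K[\D]=S/I_\D$ and $X_\D=\Proj\K[\D]$. The monomials whose support is a face are called \textbf{standard}; they form a basis of $\K[\D]$. For a matroid, $\K[\M]$ is Cohen-Macaulay of dimension $r$ \cite[Section III.3]{Sta96}.

\begin{definition}
Let $\OO$ be a discrete valuation ring with uniformizer $t$ and residue field $\K$. A \textbf{deformation} of $\K[\D]$ is a homogeneous ideal $J\subseteq\OO[x_1,\dots,x_n]$ such that $\OO[x]/J$ is flat over $\OO$ and the image of $J$ in $S$ is $I_\D$. Its \textbf{components} are the minimal primes of $J$. For a facet $\sigma$ of $\D$ we put
\[
\qq_\sigma=(t)+(x_i: i\notin\sigma)\subseteq \OO[x],
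\]
and we say that $\sigma$ is a \textbf{limit} of the component $\pp$ if $\pp\subseteq\qq_\sigma$.
\end{definition}

By flatness no component contains $t$, so the components correspond to the irreducible components of the generic fibre. As $J\subseteq\qq_\sigma$, every facet is a limit of at least one component. In particular, if there is only one component, then all facets are limits of it. The next standard lemma shows that nothing is lost by working with graded rings.

\begin{lemma}\label{lem:proj}
Let $\M$ be a matroid of rank at least two, and let $\mathcal X\subseteq\PP^{n-1}_\OO$ be a closed subscheme which is flat over $\OO$ and has closed fibre $X_\M$. Then the saturated ideal of $\mathcal X$ is a deformation of $\K[\M]$.
\end{lemma}
\begin{proof}
For $d\geqslant0$ the $\OO$-module $W_d=H^0(\mathcal X,\OO_{\mathcal X}(d))$ is finitely generated and torsion free. The quotient $W_d/tW_d$ embeds into $H^0(X_\M,\OO_{X_\M}(d))$, which equals $\K[\M]_d$ because $\K[\M]$ has depth at least two. The composition $\OO[x]_d\to W_d\to\K[\M]_d$ is surjective. Hence $W_d/tW_d=\K[\M]_d$, and $\OO[x]_d\to W_d$ is surjective by Nakayama's lemma.
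\end{proof}

\section{A bound on the codimension for simplicial complexes}
In this section $\D$ is a pure simplicial complex on $[n]$ whose facets have $n-c$ elements. The main result is Theorem~\ref{thm:bound}. It rests on two observations. A relation of small degree among the equations of a deformation cannot involve equations of larger degree. And to show that a determinant does not vanish on a component, it is enough to evaluate it on any one limit of that component. We may therefore use different facets in different ranges of degrees.

\begin{definition}\label{def:redundant}
Let $\sigma$ be a facet of $\D$ and $d'\in\N$. A minimal nonface $C$ is \textbf{$(\sigma,d')$-redundant} if there is a minimal nonface $C'$ with
\[
C'\sm\sigma\subsetneq C\sm\sigma\qquad\text{and}\qquad \#(C\cup C')\leqslant d'.
\]
For $d<d'$ we denote by $\rho(\sigma;d,d')$ the number of minimal nonfaces $C$ with $d<\#C\leqslant d'$ which are not $(\sigma,d')$-redundant.
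\end{definition}

Let $J$ be a deformation of $\K[\D]$. For each minimal nonface $C$ we fix a homogeneous $F_C\in J$ which reduces to $x_C$ modulo $t$. Flatness gives $J\cap t\,\OO[x]=tJ$, so $J/tJ=I_\D$. By Nakayama's lemma, applied in each degree, the $F_C$ generate $J$.

\begin{lemma}\label{lem:relation}
If $C$ is $(\sigma,d')$-redundant, then there is a relation
\[
\sum_{\#D\leqslant d'}R_{C,D}\,F_D=0
\]
in $\OO[x]$, with $R_{C,C}\notin\qq_\sigma$ and $R_{C,D}\in\qq_\sigma$ for all minimal nonfaces $D\neq C$.
\end{lemma}
\begin{proof}
Choose $C'$ as in Definition~\ref{def:redundant}. The polynomial $x_{C'\sm C}F_C-x_{C\sm C'}F_{C'}$ lies in $J$ and vanishes modulo $t$, so it lies in $tJ$. It is homogeneous of degree at most $d'$. Thus
\[
x_{C'\sm C}F_C-x_{C\sm C'}F_{C'}-t\sum_{\#D\leqslant d'}U_DF_D=0
\]
for some $U_D\in\OO[x]$. The condition $C'\sm\sigma\subsetneq C\sm\sigma$ says that $C'\sm C\subseteq\sigma$ and $C\sm C'\not\subseteq\sigma$. Therefore $x_{C'\sm C}\notin\qq_\sigma$, while $x_{C\sm C'}$ and $t$ lie in $\qq_\sigma$.
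\end{proof}

\begin{theorem}\label{thm:bound}
Let $0=d_0<d_1<\dots<d_m$ be integers such that every minimal nonface of $\D$ has at most $d_m$ elements. If the facets $\sigma_1,\dots,\sigma_m$ are limits of the same component of a deformation of $\K[\D]$, then
\begin{equation}\label{eq:bound}
c\ \leqslant\ \sum_{j=1}^m\rho(\sigma_j;d_{j-1},d_j).
\end{equation}
\end{theorem}
\begin{proof}
Let $\pp$ be the component, and let $J_j\subseteq\OO[x]_\pp$ be the ideal generated by the $F_C$ with $\#C\leqslant d_j$. So $J_0=0$ and $J_m=J_\pp$.

Fix $j$, and let $\mathcal R$ be the set of $(\sigma_j,d_j)$-redundant minimal nonfaces with $d_{j-1}<\#C\leqslant d_j$. Take the relation of Lemma~\ref{lem:relation} for each $C\in\mathcal R$. Modulo $\qq_{\sigma_j}$, the square matrix $(R_{C,D})_{C,D\in\mathcal R}$ is diagonal with nonzero diagonal entries. Its determinant is thus not in the prime ideal $\qq_{\sigma_j}$. As $\pp\subseteq\qq_{\sigma_j}$, the matrix is invertible over $\OO[x]_\pp$. So we can solve the relations for the $F_C$ with $C\in\mathcal R$, in terms of the other $F_D$ with $\#D\leqslant d_j$. This means that $J_j/J_{j-1}$ is generated by $\rho(\sigma_j;d_{j-1},d_j)$ elements.

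It follows that the number of generators of $J_\pp$ is at most the right-hand side of \eqref{eq:bound}. Since $\pp$ is minimal over $J$, Krull's height theorem gives the same upper bound for the height of $\pp$.

On the other hand, $\qq=\qq_{\sigma_1}$ has height $c+1$. It is minimal over $J+(t)$, hence also over $\pp+(t)$. By the principal ideal theorem, $\OO[x]_\qq/\pp\,\OO[x]_\qq$ has dimension at most one. As $\OO[x]_\qq$ is a regular local ring, the height of $\pp$ is at least $c$.
\end{proof}

\section{Matroids without irreducible deformations}
For matroids, redundancy is best read in the dual. The main result of this section is Theorem~\ref{thm:vamos}. Let $B$ be a basis of $\M^*$ and $\sigma=[n]\sm B$. We call a hyperplane $H$ of $\M^*$ $(\sigma,d')$-redundant if the circuit $[n]\sm H$ of $\M$ is. This means that there is a hyperplane $H'$ with
\begin{equation}\label{eq:dual}
B\cap H\subsetneq B\cap H'\qquad\text{and}\qquad\#(H\cap H')\geqslant n-d'.
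\end{equation}
We start with two situations in which this happens.

\begin{lemma}\label{lem:hyperplanes}
Let $B$ be a basis of $\M^*$ and $\sigma=[n]\sm B$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item Every hyperplane other than the $c$ hyperplanes $\cl(B\sm\{b\})$, with $b\in B$, is $(\sigma,n)$-redundant.
\item Let $A$ be a flat of rank $c-2$ with $\#A\geqslant n-d'$. Let $H'$ and $H''$ be hyperplanes containing $A$ such that $B\subseteq H'\cup H''$. Then every other hyperplane containing $A$ is $(\sigma,d')$-redundant.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any other hyperplane $H$ contains at most $c-2$ elements of $B$. So $B\cap H\subsetneq B\sm\{b\}$ for some $b\in B$, and $H'=\cl(B\sm\{b\})$ satisfies \eqref{eq:dual}.

(ii) If $H$ is another hyperplane containing $A$, then $H\cap H'=H\cap H''=A$. Hence $B\cap H=B\cap A$. The basis $B$ is not contained in $H''$, so it meets $H'\sm A$. Thus $H'$ satisfies \eqref{eq:dual}.
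\end{proof}

\begin{definition}
Suppose that $\M^*$ has a V\'amos minor, with $T$ and $V_1,\dots,V_4$ as in Section 2.1. Put
\[
A_i=\cl(T\cup V_i),\qquad u=\min\{\#A_1,\#A_2,\#A_3\},\qquad u'=\#A_4 .
\]
We call the minor \textbf{thick} if $u>u'$ and the following two conditions hold.
\begin{enumerate}[label=(\textbf{V\arabic*})]
\item Every hyperplane with at least $u$ elements contains one of $A_1,A_2,A_3$.
\item Every hyperplane with at least $u'$ elements contains one of $A_1,A_2,A_3,A_4$.
\end{enumerate}
\end{definition}

The flats $A_i$ have rank $c-2$. For $\{i,j\}\neq\{3,4\}$ the flat $H_{ij}=\cl(T\cup V_i\cup V_j)$ is a hyperplane which contains $A_i$ and $A_j$. Choose elements $v_i\in V_i$. The sets
\[
B_1=T\cup V_1\cup\{v_2,v_3\},\qquad B_2=T\cup V_4\cup\{v_1,v_2\},\qquad B_3=T\cup V_3\cup V_4
\]
are bases of $\M^*$. We denote their complements by $\sigma_1,\sigma_2,\sigma_3$.

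\begin{proposition}\label{prop:count}
For a thick V\'amos minor we have
\[
\rho(\sigma_1;0,n-u)\leqslant3,\qquad \rho(\sigma_2;n-u,n-u')=0,\qquad \rho(\sigma_3;n-u',n)\leqslant c-4 .
\]
\end{proposition}
\begin{proof}
The first number counts hyperplanes $H$ with $\#H\geqslant u$. By (V1) each of them contains $A_1$, $A_2$ or $A_3$, and these flats have at least $u$ elements. The basis $B_1$ lies in each of the three sets
\[
H_{12}\cup H_{13},\qquad H_{12}\cup H_{23},\qquad H_{13}\cup H_{23}.
\]
We apply Lemma~\ref{lem:hyperplanes}\,(ii) to $A_1$, $A_2$ and $A_3$ respectively. It shows that $H$ is $(\sigma_1,n-u)$-redundant unless it is one of $H_{12},H_{13},H_{23}$.

The second number counts hyperplanes with $u'\leqslant\#H<u$. Such an $H$ is too small to contain $A_1$, $A_2$ or $A_3$. So it differs from $H_{14}$ and $H_{24}$, and by (V2) it contains $A_4$. As $B_2\subseteq H_{14}\cup H_{24}$, it is $(\sigma_2,n-u')$-redundant by Lemma~\ref{lem:hyperplanes}\,(ii).

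The third number counts hyperplanes with $\#H<u'$. By Lemma~\ref{lem:hyperplanes}\,(i) only the hyperplanes $\cl(B_3\sm\{b\})$ can contribute. If $b\in V_3\cup V_4$, then this hyperplane contains $A_4$ or $A_3$, so it has at least $u'$ elements. This leaves the $c-4$ choices $b\in T$.
\end{proof}

We can now prove the main theorem of this paper.

\begin{theorem}\label{thm:vamos}
Let $\M$ be a matroid whose dual has a thick V\'amos minor, and let $\K$ be any field. Then every deformation of $\K[\M]$ has at least two components. In particular:
\begin{enumerate}[label=(\roman*),font=\upshape]
\item If a flat closed subscheme of $\PP^{n-1}$ over a discrete valuation ring has closed fibre $X_\M$, then its generic fibre is reducible.
\item No irreducible component of the Hilbert scheme of $\PP^{n-1}_\Z$ which contains $X_\M$ contains a geometrically integral scheme.
\item The ideal $I_\M$ is not an initial ideal of a homogeneous prime ideal, even after adjoining further variables of degree one.
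\end{enumerate}
\end{theorem}
\begin{proof}
If $\sigma_1,\sigma_2,\sigma_3$ were limits of the same component, then Theorem~\ref{thm:bound} and Proposition~\ref{prop:count} would give $c\leqslant 3+0+(c-4)$. So there are at least two components.

(i) The rank of $\M$ is at least four, so Lemma~\ref{lem:proj} applies.

(ii) Let $Z$ be such a component. There is a morphism from the spectrum of a discrete valuation ring to $Z$ which sends the closed point to $X_\M$ and the generic point to the generic point of $Z$ \cite[II, 7.1.7]{EGA}. As the field in (i) is arbitrary, the generic member of $Z$ is not geometrically integral. Being geometrically integral is an open condition in flat proper families \cite[IV, 12.2.4]{EGA}, so no member of $Z$ has this property.

(iii) Adjoining variables amounts to adding loops to $\M^*$. These lie in every flat, so the minor stays thick. The Gr\"obner degeneration of a homogeneous prime ideal to $I_\M$ would be a deformation over $\K[t]_{(t)}$ with a single component.
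\end{proof}

\begin{remark}
The embedding plays no role in (i). As $\K[\M]$ is Cohen-Macaulay of dimension at least four, $H^2(X_\M,\OO_{X_\M})$ and $H^1(X_\M,\OO_{X_\M}(1))$ vanish. So on any flat proper family over a complete discrete valuation ring with closed fibre $X_\M$, the line bundle $\OO_{X_\M}(1)$ and its sections extend, and they embed the family into $\PP^{n-1}$.
\end{remark}

\begin{example}\label{ex:22}
Split $[22]$ into sets $A_1,A_2,A_3,A_4$ with $6,6,6,4$ elements. Call a subset independent if, for every $Q\subseteq\{1,2,3,4\}$, the number of its elements in $\bigcup_{i\in Q}A_i$ is at most the rank of $\bigcup_{i\in Q}V_i$ in the V\'amos matroid. This rank is an increasing submodular function of $Q$, so we obtain a matroid \cite[Section 11.1]{Oxl11}. We denote it by $\M_{22}^*$, and its dual by $\M_{22}$.

The bases of $\M^*_{22}$ are the sets of four elements which meet each $A_i$ at most twice and lie in no $A_i\cup A_j$ with $\{i,j\}\neq\{3,4\}$. Taking closures of independent triples gives the following list of hyperplanes. We write $y_i=x_{A_i}$.
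\[
\begin{array}{l|c|l}
\text{hyperplane of }\M_{22}^*&\text{size}&\text{generator of }I_{\M_{22}}\\\hline
A_1\cup A_2,\ A_1\cup A_3,\ A_2\cup A_3&12&y_3y_4,\ y_2y_4,\ y_1y_4\\
A_1\cup A_4,\ A_2\cup A_4&10&y_2y_3,\ y_1y_3\\
A_3\cup\{p\}\text{ with }p\in A_4&7&y_1y_2y_4/x_p\\
A_4\cup\{q\}\text{ with }q\in A_3&5&y_1y_2y_3/x_q\\
\{p,q,s\}\text{ from three different }A_i&3&y_1y_2y_3y_4/(x_px_qx_s)
\end{array}
\]
Two elements from each $A_i$ form a V\'amos restriction, with $T=\emptyset$, $u=6$ and $u'=4$. The table shows that (V1) and (V2) hold.
\end{example}

\begin{corollary}\label{cor:22}
Over every field, the scheme $X_{\M_{22}}\subseteq\PP^{21}$, of codimension four, is not a flat limit of irreducible schemes.
\end{corollary}

In this case the proof says the following. On an irreducible deformation, the lifts of $y_3y_4$, $y_2y_4$ and $y_1y_4$ would generate the whole ideal at the generic point. Three equations cannot define a subscheme of codimension four.

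Thickness is a condition on cardinalities only, and it can always be achieved.

\begin{corollary}\label{cor:thicken}
Every matroid with a V\'amos minor is a contraction of a matroid of the same corank which satisfies the conclusions of Theorem~\ref{thm:vamos}.
\end{corollary}
\begin{proof}
Let $\M$ be such a matroid on $[n]$. Then $\M^*$ has a V\'amos minor too. Put $k_4=n+c$ and $k_1=k_2=k_3=2k_4$. For each $i$ add $k_i$ elements freely, one after the other, to the closure $A_i$ of $T\cup V_i$.

Let $G$ be a proper flat of the resulting matroid. Consider the new elements of $G$ that were added to some $A_i\not\subseteq G$. None of them lies in the closure of the earlier ones, so they are independent. Therefore
\[
\#G\leqslant n+c-1+\sum_{i\,:\,A_i\subseteq G}k_i .
\]
If $G$ contains no $A_i$, then $\#G<k_4\leqslant u'$. If $G$ contains none of $A_1,A_2,A_3$, then $\#G<2k_4\leqslant u$. This gives (V2), (V1) and, with $G=A_4$, also $u'<u$. The dual of the new matroid has corank $c$, and contracting the new elements gives back $\M$.
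\end{proof}

\begin{corollary}\label{cor:many}
For every $m\geqslant1$ there is a matroid of corank $4m$ such that every deformation of its Stanley-Reisner ring has at least $(3/2)^m$ components.
\end{corollary}
\begin{proof}
For $j=1,\dots,m$ let $\ell_j=3^j$. Replace each element of $\M_{22}^*$ by $\ell_j$ parallel elements, and let $\M_j$ be the dual of the result. All flats grow by the factor $\ell_j$, so the V\'amos minor stays thick. Let $\sigma_{j,1},\sigma_{j,2},\sigma_{j,3}$ be the three bases of $\M_j$ from Proposition~\ref{prop:count}. We take $\M=\M_1\oplus\dots\oplus\M_m$.

The circuits of $\M_j$ have between $10\ell_j$ and $19\ell_j$ elements. So, with $\ell_0=0$, they are exactly the circuits of $\M$ whose size lies in the interval $(22\ell_{j-1},22\ell_j]$. Fix a component $\pp$ of a deformation. We apply Theorem~\ref{thm:bound} to these $m$ intervals. By Lemma~\ref{lem:hyperplanes}\,(i) for $\M_j$, the $j$-th interval contributes at most $4$, whichever limit of $\pp$ we use.

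Suppose that, for some $j$, each of $\sigma_{j,1},\sigma_{j,2},\sigma_{j,3}$ is contained in a limit of $\pp$. Then we subdivide the $j$-th interval at $16\ell_j$ and $18\ell_j$, and use these three limits. By Proposition~\ref{prop:count} the interval now contributes at most $3$. This gives $4m\leqslant 4m-1$, a contradiction.

Hence at most $2^m$ of the $3^m$ bases $\sigma_{1,i_1}\cup\dots\cup\sigma_{m,i_m}$ are limits of $\pp$. Each of them is a limit of some component, and the claim follows.
\end{proof}

\section{Characterization of representable matroids by their extensions}
We have seen that some matroids which are not representable have no irreducible deformation at all. We now show that representability is \emph{equivalent} to the existence of an integral deformation of a particular kind. In this section the field $\K$ is infinite.

\begin{definition}
An \textbf{extension} of $\K[\M]$ is a standard graded $\K$-algebra $R$, together with a nonzerodivisor $x_0\in R_1$ and a graded isomorphism $R/(x_0)\cong\K[\M]$.
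\end{definition}

In this situation $X_\M$ is a hyperplane section of $\Proj R$. Extensions are the one-parameter deformations of negative weight of the affine cone, as in \cite{Pin74}. After lifting $x_1,\dots,x_n$ to $R_1$, the standard monomials form a basis of $R$ over $\K[x_0]$.

Let $\M$ be representable over $\K$. So there is a linear subspace $L\subseteq\K^n$ such that $F\in\M$ if and only if the coordinates $z_i$ with $i\in F$ are linearly independent on $L$. Each circuit $C$ gives a relation $\sum_{i\in C}a_{C,i}z_i=0$ on $L$, with all $a_{C,i}\neq0$. Choose $w\in\K^n$ such that $w_C=\sum_{i\in C}a_{C,i}w_i$ is nonzero for every circuit. We regard the $z_i$ as functions on the affine space $w+L$, where they are all nonzero, and define
\[
R_L=\K[x_0,x_1,\dots,x_n]\subseteq\K(w+L)[x_0],\qquad\text{with } x_i=x_0/z_i .
\]
In this domain we have the relations
\begin{equation}\label{eq:reciprocal}
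w_C\,x_C-x_0\sum_{i\in C}a_{C,i}\,x_{C\sm\{i\}}=0 .
\end{equation}
The ring $R_L$ is the reciprocal plane of the free coextension of $\M$. That it is an extension follows from the results of Proudfoot and Speyer \cite{PS06} and of Brylawski \cite{Bry77}; see also Ardila and Boocher \cite{AB16}. We include a direct proof.

\begin{proposition}\label{prop:reciprocal}
The ring $R_L$ is a normal domain and an extension of $\K[\M]$.
\end{proposition}
\begin{proof}
By \eqref{eq:reciprocal} the standard monomials span $R_L$ over $\K[x_0]$. To see that they form a basis, we must show that the functions $z^{-\bfa}$ with $\supp\bfa\in\M$ are linearly independent. Assume there is a nontrivial relation. Choose $\bfa$ coordinatewise maximal among the exponents which occur in it, and put $F=\supp\bfa$.

The $z_i$ with $i\in F$ are part of a coordinate system on $w+L$. No $z_j$ with $j\notin F$ vanishes identically on their common zero set. This is clear if $F\cup\{j\}\in\M$, and otherwise it follows from $w_C\neq0$ for the circuit $C\subseteq F\cup\{j\}$. Expand the relation as a Laurent series in the $z_i$ with $i\in F$. Only terms $z^{-\bfa'}$ with $\bfa'\geqslant\bfa$ can contribute to the coefficient of $z^{-\bfa}$. By maximality this coefficient is nonzero, a contradiction. So $R_L$ is an extension, and in particular it is Cohen-Macaulay.

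It remains to show that $R_L$ is regular in codimension one, and we may assume that $\K$ is algebraically closed. At the height one primes containing $x_0$ this holds because $R_L/(x_0)$ is reduced. So set $x_0=1$, and let $p$ be a point of the resulting affine variety of dimension $r$. Put $F=\{i:p_i\neq0\}$, and choose a basis $\sigma$ which contains a basis of $F$. For $e\notin\sigma$ and $C=C(e,\sigma)$, equation \eqref{eq:reciprocal} reads
\[
g_e\,x_e=a_{C,e}\,x_{C\sm\{e\}},\qquad\text{with } g_e=w_C\,x_{C\sm\{e\}}-\sum_{i\in C\sm\{e\}}a_{C,i}\,x_{C\sm\{e,i\}} .
\]
If $e\in F$, then $C\subseteq F$, and so $g_e(p)\neq0$. Thus $p$ is determined by $F$ and its coordinates in $\sigma\cap F$. The points with $\rk F\leqslant r-2$ therefore form a set of codimension at least two.

Assume that $\rk F\geqslant r-1$, and let $e\notin F\cup\sigma$. The equation shows that $C$ contains an element $b\in\sigma\sm F$, and there is only one such element. So $g_e(p)=-a_{C,b}\,x_{C\sm\{e,b\}}(p)\neq0$. The Jacobian matrix of our $c$ equations with respect to the variables outside $\sigma$ is diagonal with entries $g_e$. Hence $p$ is a smooth point.
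\end{proof}

\begin{corollary}\label{cor:normal}
If $\M$ has rank at least two and is representable over an algebraically closed field, then $X_\M$ is a flat limit of normal projective varieties over that field.
\end{corollary}
\begin{proof}
Let $\lambda$ be a general linear form in $x_1,\dots,x_n$, and cut $\Proj R_L$ with the hyperplanes $x_0=t\lambda$. As $R_L$ is a domain, these sections form a flat family over the open set of those $t$ for which $x_0-t\lambda\neq0$ in $R_L$. The fibre at $t=0$ is $X_\M$. The fibre at $t=1$ is a general hyperplane section of a normal variety of dimension at least two, so it is integral and normal \cite{Sei50}. By \cite[IV, 12.2.4]{EGA} the same holds for general $t$.
\end{proof}

For the converse we show that the equations of an arbitrary extension have the same shape as \eqref{eq:reciprocal}: every monomial in $x_1,\dots,x_n$ which occurs in the equation of $C$ divides $x_C$. The first step is a statement about first order deformations, in the spirit of the computation of $T^1$ in \cite{BC22}.

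\begin{lemma}\label{lem:hom}
Let $\M$ be a matroid without cocircuits of size two. Let $\bfa,\bfb\in\N^n$ have disjoint supports. If $\Hom_S(I_\M,\K[\M])_{\bfa-\bfb}\neq0$, then $\bfb=0$ or $\bfb=e_i$ for some $i$.
\end{lemma}
\begin{proof}
Let $\varphi$ have degree $\bfa-\bfb$, and let $C$ be a circuit with $\varphi(x_C)\neq0$. Then $\bfb$ is the indicator vector of a subset of $C$, which we also denote by $\bfb$. The support $F=(C\sm\bfb)\cup\supp\bfa$ of $\varphi(x_C)$ is independent. Assume that $\#\bfb\geqslant2$.

Extend $F$ to a basis $\sigma$. As $C\not\subseteq\sigma$, there is an $i\in\bfb\sm\sigma$. Choose $j\in\bfb\sm\{i\}$. We may assume that $j\notin C(i,\sigma)$. Indeed, otherwise the fundamental cocircuit of $j$ contains $i$ and $j$, and so by hypothesis a third element $e$. We then replace $\sigma$ by the basis $(\sigma\sm\{j\})\cup\{e\}$, which contains $F$ but neither $i$ nor $j$.

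Put $C'=C(i,\sigma)$. As $j\in\bfb\sm C'$, we have $\varphi(x_{C'})=0$ for degree reasons. Hence
\[
x_{C'\sm C}\,\varphi(x_C)=x_{C\sm C'}\,\varphi(x_{C'})=0 .
\]
But the left-hand side is a nonzero multiple of a monomial supported in $\sigma$, a contradiction.
\end{proof}

Let $R$ be an extension of $\K[\M]$, with chosen lifts of $x_1,\dots,x_n$. Every monomial $m\in S$ has a unique expansion
\[
m=\sum_{k\geqslant0}x_0^k\,[m]_k\qquad\text{in } R,
\]
where $[m]_k$ is a linear combination of standard monomials of degree $\deg m-k$.

\begin{proposition}\label{prop:divides}
If $\M$ has no cocircuits of size two, then all monomials occurring in $[m]_k$ divide $m$.
\end{proposition}
\begin{proof}
We use induction on $k$. The statement is clear for $k=0$, and also when $m$ is standard. Let $k\geqslant1$. For a monomial $m\in I_\M$, let $\varphi(m)\in\K[\M]$ be the sum of those terms of $[m]_k$ which do not divide $m$. We must show that $\varphi=0$.

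Let $m'$ be any monomial. As $[m]_0=0$, we have in $R$
\[
m'm=\sum_{j\geqslant1}x_0^j\,m'[m]_j .
\]
We compute the coefficient of $x_0^k$ in the expansion of each summand. For $1\leqslant j<k$, the induction hypothesis says that $m'[m]_j$ is a combination of divisors of $m'm$. Applying it again, in order $k-j$, we see that this summand contributes only divisors of $m'm$. The summand with $j=k$ contributes the class of $m'[m]_k$ in $\K[\M]$, and the others contribute nothing. Hence $\varphi(m'm)=m'\varphi(m)$.

So $\varphi$ extends to an $S$-linear map $I_\M\to\K[\M]$ of total degree $-k<0$. By Lemma~\ref{lem:hom}, its nonzero $\Z^n$-graded components have degrees of the form $-e_i$. Such a component sends a monomial to a scalar multiple of one of its divisors. By the definition of $\varphi$, all of them vanish.
\end{proof}

We can now prove the main theorem of this section. Its last step is the classical passage from algebraic to linear dependence by differentials \cite{Ing71}.

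\begin{theorem}\label{thm:representable}
Let $\M$ be a matroid without cocircuits of size two, and let $\K$ be an infinite field. The following are equivalent.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\M$ is representable over $\K$.
\item $\K[\M]$ has an extension which is a normal domain.
\item $\K[\M]$ has an extension which is a domain.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) is Proposition~\ref{prop:reciprocal}, and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i) Let $R$ be such an extension. The ring $R/(x_0-1)$ is the degree zero part of $R[x_0^{-1}]$, so it is a domain. Let $\mathbb L$ be its field of fractions. The standard monomials are a $\K$-basis of $R/(x_0-1)$. So for every $F\in\M$ the elements $x_i$ with $i\in F$ are algebraically independent in $\mathbb L$.

Let $C$ be a circuit and $e\in C$. By Proposition~\ref{prop:divides}, the monomial $x_C$ equals in $\mathbb L$ a linear combination of its proper divisors. We write this as $g\,x_e=h$, where $g$ and $h$ are polynomials in the $x_i$ with $i\in C\sm\{e\}$. The monomial $x_{C\sm\{e\}}$ occurs in $g$ with coefficient one, and $C\sm\{e\}\in\M$, so $g\neq0$ in $\mathbb L$. Thus
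\begin{equation}\label{eq:rational}
x_e\in\K\big(x_i: i\in C\sm\{e\}\big).
\end{equation}
Applying this to fundamental circuits, we see that for every basis $\sigma$ the field $\mathbb L$ is the rational function field in the $x_i$ with $i\in\sigma$. So the differentials $dx_i$ with $i\in\sigma$ form a basis of $\Omega_{\mathbb L/\K}$. By \eqref{eq:rational}, the differentials indexed by a circuit are linearly dependent. Therefore $dx_1,\dots,dx_n$ represent $\M$ over $\mathbb L$.

We have obtained a matrix of rational functions over $\K$ which represents $\M$. As $\K$ is infinite, we can evaluate it at a point where all its entries are defined and none of its nonzero minors vanishes.
\end{proof}

\begin{example}
The cocircuits of the Fano matroid have four elements, and this matroid is representable exactly in characteristic two. So its Stanley-Reisner ring, which defines a union of $28$ planes in $\PP^6$, is a hyperplane section of a graded domain if and only if $\K$ has characteristic two. The dimensions of the graded components of $T^1$ and $T^2$ cannot detect this, since for matroids they do not depend on the field \cite{BC22,Wan26}.
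\end{example}

\begin{corollary}
As $n\to\infty$, the proportion of matroids on $[n]$ whose Stanley-Reisner ring has an extension which is a domain, over some infinite field, tends to zero.
\end{corollary}
\begin{proof}
The proportion of matroids which are representable over some field tends to zero \cite{Nel18}. So does the proportion of those with a cocircuit of size two \cite{OSWW13}. We conclude by Theorem~\ref{thm:representable}.
\end{proof}

To sum up, representable matroids deform to normal varieties, matroids whose dual has a thick V\'amos minor deform to no variety at all, and without cocircuits of size two the integral extensions detect representability exactly. We have not determined the precise class of matroids for which $X_\M$ has an irreducible deformation. Matroids of corank at most two are representable over every infinite field, so three is the only corank in which the existence of a counterexample remains undecided.

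\end{document}
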